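# Twisted groupoid models beyond topological graphs, and a separable C\*-algebra that has none

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumjian and Li proved that the C\*-algebra of a topological graph twisted by a line bundle is a twisted groupoid C\*-algebra. We extend this to every twisted cancellative étale category. This includes all twisted topological $P$-graphs over countable submonoids of groups, with no alignment, properness or source-freeness hypothesis. We also determine the ranks and dimensions for which the line bundle can always be replaced by a vector bundle. The counterexample gives a separable homogeneous C\*-algebra that is not the twisted C\*-algebra of any Hausdorff groupoid.

## 1. Introduction

### Previous results

Let $E$ be a second countable topological graph and $L$ a Hermitian line bundle over $E^1$. Kumjian and Li [KL, Theorem 7.7] proved that $\mathcal O(E,L)$ is a twisted C\*-algebra of the boundary-path groupoid of $E$. The strongest related results I know are the following.

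* **Higher rank, untwisted.** Yeend [Ye] and Carlsen–Larsen–Sims–Vittadello [CLSV] gave groupoid models for compactly aligned topological $k$-graphs. Renault–Williams [RW] treated topological $P$-graphs under order and properness hypotheses.
* **Higher rank, twisted by a 2-cocycle.** Kumjian–Pask–Sims [KPS] treated row-finite discrete $k$-graphs without sources. Armstrong–Brownlowe [AB] gave infinite-path models for proper, source-free topological $k$-graphs.
* **Categories.** Spielberg [Sp] associated groupoids to discrete left cancellative categories. Meyer [Me] treated untwisted groupoid correspondences, and Kwaśniewski–Mundey [KMu] treated twisted discrete self-similar actions. These settings allow right cancellation to fail, which ours does not.
* **C\*-envelopes.** A Cuntz–Pimsner algebra is the C\*-envelope of the tensor algebra [KK]. Sehnem [Se] extended this to product systems over submonoids of groups. X. Li asked whether the C\*-envelope associated with a category is its boundary groupoid algebra. Brix–Bruce–Dor-On [BBD] proved this for groupoid-embeddable categories, cancellative right LCM monoids and finitely aligned $P$-graphs, all discrete and untwisted.
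* **Obstructions.** Li–Renault [LR] and Kettner [Ke] found obstructions to Cartan subalgebras in homogeneous algebras. These do not exclude groupoid models with isotropy. Buss–Garcia–Pacheco showed that $B(\ell^2)$ is not a twisted groupoid C\*-algebra [BGP1, BGP2], and asked for a separable example [BGP1, §6, Question 5].

### New results

A **cancellative étale category** is a small category $\Lambda$ with a second countable, locally compact Hausdorff topology such that:

1. $r$, $s$ and composition are continuous, and $s:\Lambda\to\Lambda^0$ is a local homeomorphism.
2. $\lambda\nu=\mu\nu$ implies $\lambda=\mu$.
3. $\Lambda$ is covered by **slices**. A slice is an open set $U$ on which $s$ is injective and for which the following map is injective:
$$\tau_U:r^{-1}(s(U))\to\Lambda,\qquad \tau_U(\nu)=\mu\nu\quad(\mu\in U,\ s(\mu)=r(\nu)).$$

Condition 3 is the topological form of left cancellation. Examples include countable cancellative categories, second countable Hausdorff étale groupoids, and topological $P$-graphs.

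Here $P$ is a countable submonoid of a group. A topological $P$-graph is a category satisfying condition 1, with a continuous functor $d:\Lambda\to P$ for which composition $\Lambda^m\times_{\Lambda^0}\Lambda^n\to\Lambda^{mn}$ is always a homeomorphism. Conditions 2 and 3 then follow from unique factorisation.

We call $\Lambda$ **compactly aligned** if for all compact $K,K'\subset\Lambda$ there is a compact, possibly empty, $C$ with $K\Lambda\cap K'\Lambda=C\Lambda$.

A **twist** on $\Lambda$ is a Hermitian line bundle $L\to\Lambda$ with a continuous, associative, bilinear multiplication $L_\lambda\times L_\mu\to L_{\lambda\mu}$ satisfying $|\xi\eta|=|\xi||\eta|$. On $H=\bigoplus_{\lambda\in\Lambda}L_\lambda$ define
$$t(x)\eta=\sum_{s(\mu)=r(\nu)}x(\mu)\eta\qquad(x\in C_c(\Lambda,L),\ \eta\in L_\nu).$$
The **tensor algebra** $\mathcal A$ is the norm closure of $t(C_c(\Lambda,L))$. The **Toeplitz algebra** is $\mathcal T=C^*(\mathcal A)$.

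**Theorem A.** *Let $L$ be a twist on a cancellative étale category $\Lambda$. There are a second countable twisted étale groupoid $(G,\Sigma)$ with unit space $\Omega$, and a closed invariant set $\partial\Omega\subset\Omega$, with the following properties. Write $G_\partial=G|_{\partial\Omega}$.*

*(a) $\mathcal T\cong C^*_{\rm ess}(G,\Sigma)$.*

*(b) $C^*_{\rm env}(\mathcal A)\cong C^*_{\rm ess}(G_\partial,\Sigma)$. Moreover, every \*-homomorphism on this algebra that is bounded below on $\mathcal A$ is injective.*

*(c) If $\Lambda$ is compactly aligned, then $G$ and $G_\partial$ are Hausdorff and do not depend on $L$. The algebras in (a) and (b) are then the reduced ones.*

Essential algebras are recalled in §2. They cannot be replaced by reduced algebras in these canonical isomorphisms, even for discrete untwisted 2-graphs (Example 7).

**Corollary B.** *Let $L$ be a twist on a topological $P$-graph $\Lambda$. Let $\mathcal E$ be the product system whose fibres are the completions of the spaces $C_c(\Lambda^m,L)$.*

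*(a) The reduced covariance algebra of $\mathcal E$ is $C^*_{\rm ess}(G_\partial,\Sigma)$.*

*(b) If $P=\mathbb N^k$ and $\Lambda$ is compactly aligned, then $G_\partial$ is Yeend's boundary-path groupoid, and the covariance algebra is $C^*(G_\partial,\Sigma)$. Over the arrows $(\lambda z,d(\lambda),z)$, the twist $\Sigma$ is the pullback of $L$.*

The case $k=1$ of (b) is the Kumjian–Li theorem.

Now let $V$ be a Hermitian vector bundle over the edge space of a topological graph $E$. Let $\mathcal O(E,V)$ be the Cuntz–Pimsner algebra of the completion of $C_c(E^1,V)$, with inner product $\langle x,y\rangle(v)=\sum_{s(e)=v}\langle x(e),y(e)\rangle$.

**Theorem C.**

*(a) There is a 4-dimensional compact metric space $X$ carrying, for every $n\ge2$, a vector bundle $W$ of rank $n$ with the following property. The algebra $\Gamma(X,\operatorname{End}W)$ is not isomorphic to the full or reduced twisted C\*-algebra of any locally compact Hausdorff groupoid with a Haar system.*

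*(b) Fix $m\ge1$ and $d\ge0$. The algebra $\mathcal O(E,V)$ is a twisted Hausdorff groupoid C\*-algebra for all second countable $E$ with $\dim E^1\le d$ and all $V$ of rank $m$ if and only if $m=1$ or $d\le3$.*

Part (a) answers the question of Buss, Garcia and Pacheco for Hausdorff groupoids, étale or not. It makes no claim about non-Hausdorff groupoids.

## 2. Conventions on groupoids

Étale groupoids have locally compact Hausdorff unit space but need not be Hausdorff. We describe twists as Fell line bundles. For a unit $\omega$, let $\pi_\omega$ be the regular representation, with canonical cyclic vector $\delta_\omega$. For $a\in C_r^*(G,\Sigma)$, write $a(\omega)$ for the value at $a$ of the vector state of $\delta_\omega$. For a section $a$, this is its value at $\omega$.

Call $\omega$ a **Hausdorff unit** if distinct arrows with source $\omega$ have disjoint neighbourhoods. These units form an invariant set. For second countable $G$ they are dense, and
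$$C^*_{\rm ess}(G,\Sigma)=C^*_r(G,\Sigma)\Big/\bigcap_{\omega\text{ Hausdorff}}\ker\pi_\omega .$$
See [KMe, Lemma 7.15 and Proposition 7.18], and also [EP]. The reader may take this formula as the definition. We use two elementary facts.

**(E1)** *For $a\in C_r^*(G,\Sigma)$, the function $\omega\mapsto a(\omega)$ is continuous at every Hausdorff unit.*

It suffices to treat $a$ with compact support in an open bisection $B$. Continuity at units in $B$ is clear. Suppose units $\omega_i$ in the support converge to a unit $\omega\notin B$. A subnet then converges to an arrow of $B$ with source $\omega$, so $\omega$ is not a Hausdorff unit.

**(E2)** *The intersection above may be taken over any dense set of Hausdorff units.*

Indeed, an ideal lies in $\ker\pi_\omega$ exactly when all its elements vanish at $\omega$. Now apply (E1).

## 3. The groupoid and the Toeplitz algebra

### Monomials

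The set $\Lambda^0$ is open in $\Lambda$ and is a slice. Each $L_v$, for $v\in\Lambda^0$, has a unit $1_v$, and these units trivialise $L|_{\Lambda^0}$. For $\varphi\in C_c(\Lambda^0)$, the operator $t(\varphi)$ is multiplication by $\varphi\circ r$. These operators contain an approximate unit for $\mathcal T$.

Since $s\circ\tau_U=s$, each $\tau_U$ is a homeomorphism onto the open set $U\Lambda$. Call a section $x$ **elementary** if it has compact support in a slice. Then $t(x)$ is a weighted partial permutation of the lines $L_\lambda$, of norm $\|x\|_\infty$.

Every compactly supported section is a finite sum of elementary ones. If $x,y$ are elementary on $U,U'$, then $t(x)t(y)=t(z)$, where $z(\mu\nu)=x(\mu)y(\nu)$ is elementary on $UU'$. Thus $\mathcal A$ is a separable operator algebra.

A **monomial** is a finite product of operators $t(x)$ and $t(x)^*$ with $x$ elementary. Put $\operatorname{dom}w=\{\lambda:wL_\lambda\ne0\}$. A **right ideal** of $\Lambda$ is a subset $R$ with $R\Lambda\subset R$.

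**Lemma 1.** *Let $u,w$ be monomials.*

*(a) $\operatorname{dom}w$ is an open right ideal. Over it, $w$ is a continuous line bundle isomorphism covering a homeomorphism $h_w:\operatorname{dom}w\to\operatorname{dom}w^*$ with $s\circ h_w=s$. For $\lambda\in\operatorname{dom}w$, $\xi\in L_\lambda$ and $\eta\in L_\nu$ with $r(\nu)=s(\lambda)$,*
$$w(\xi\eta)=(w\xi)\eta,\qquad h_w(\lambda\nu)=h_w(\lambda)\nu .$$

*(b) The subsets of $\operatorname{dom}u\cap\operatorname{dom}w$ on which $h_u=h_w$ and on which $h_u\neq h_w$ are open right ideals. So are $\operatorname{Fix}w=\{\lambda:h_w\lambda=\lambda\}$ and $\operatorname{dom}w\setminus\operatorname{Fix}w$.*

*(c) If $x$ is elementary on a slice $U\subset\operatorname{dom}w$, then $wt(x)=t(y)$ with $y$ elementary.*

*Proof.* (a) This holds for $t(x)$ and $t(x)^*$, with $h_w$ a restriction of $\tau_U$ or $\tau_U^{-1}$. It is preserved under products.

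(b) The set where the maps agree is open because both preserve the locally injective map $s$. It is a right ideal by (a). The set where they differ is open because $\Lambda$ is Hausdorff, and is a right ideal by right cancellation. The same argument compares $h_w$ with the identity.

(c) The set $h_w(U)$ is a slice, since $\tau_{h_w(U)}=h_w\tau_U$. Put $y(h_w\mu)=w\,x(\mu)$ and use (a). ∎

In particular $|w|=(w^*w)^{1/2}$ is diagonal, that is, it lies in $\ell^\infty(\Lambda)$. Also $|w|(\lambda\nu)=|w|(\lambda)$ for $\lambda\in\operatorname{dom}w$.

### The unit space

Consider C\*-subalgebras $D\subset\mathcal T\cap\ell^\infty(\Lambda)$ such that, for every monomial $w$:

* (i) $|w|\in D$;
* (ii) $w^*Dw\subset D$;
* (iii) if $f\in D$ and $wf$ is diagonal, then $wf\in D$.

The algebra $\mathcal T\cap\ell^\infty(\Lambda)$ has these properties, and they pass to intersections. Let $D$ be the smallest such algebra. Condition (iii) accounts for phases produced by the twist.

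The algebra $D_0$ generated by all $|w|$ already satisfies (i) and (ii). Indeed, if $f$ is a product of operators $u^*u$ with $u$ a monomial, then $w^*fw=|w|\,|fw|$.

Write $D=C_0(\Omega)$. Evaluation gives a map $\iota:\Lambda\to\Omega$ with dense range. We do not need it to be continuous or injective. For $N\subset\Omega$ put $N^\flat=\iota^{-1}(N)$. There is a continuous map $p:\Omega\to\Lambda^0$ with $t(\varphi)=\varphi\circ p$ for $\varphi\in C_c(\Lambda^0)$.

Put $\Omega_w=\{\omega:|w|(\omega)>0\}$, so that $\Omega_w^\flat=\operatorname{dom}w$. Since $w$ normalises $D$, there is a unique homeomorphism $\theta_w:\Omega_w\to\Omega_{w^*}$ with
$$(w^*fw)(\omega)=f(\theta_w\omega)\,|w|^2(\omega)\qquad(f\in D),$$
and $\theta_{uw}=\theta_u\theta_w$; see [Ku, §1] or [Re, §4]. Clearly $\theta_w\iota=\iota h_w$.

### The twisted groupoid

We adapt the germ construction of Kumjian and Renault, taking germs of the maps $h_w$ as in [Sp].

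Let $G$ consist of the classes $[w,\omega]$, where $w$ is a monomial and $\omega\in\Omega_w$. Here $[w,\omega]=[u,\omega]$ means that $h_w=h_u$ on $N^\flat$ for some open neighbourhood $N\subset\Omega_w\cap\Omega_u$ of $\omega$. By density, this implies $\theta_w=\theta_u$ on $N$. The operations are
$$[u,\theta_w\omega][w,\omega]=[uw,\omega],\qquad [w,\omega]^{-1}=[w^*,\theta_w\omega].$$
With basic open sets $[w,N]=\{[w,\omega]:\omega\in N\}$, this is an étale groupoid with unit space $\Omega$.

If $\|u-w\|<|w|(\omega)$, then $[u,\omega]=[w,\omega]$, as witnessed by $N=\{|w|>\|u-w\|\}$. Since $\mathcal T$ is separable, countably many monomials give all germs. Hence $G$ is second countable.

Suppose $h_w=h_u$ on $N^\flat$ as above. For $f\in C_c(N)$, the operator $u^*wf$ is diagonal, so it lies in $D$ by (iii). Dividing by $|u|^2f$ where $f\neq0$, we obtain a unique continuous function $\kappa:N\to\mathbb C\setminus\{0\}$ with
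$$w|_{L_\lambda}=\kappa(\iota\lambda)\,u|_{L_\lambda}\qquad(\lambda\in N^\flat).$$
Let $\Sigma$ consist of the triples $(c,w,\omega)$ with $c\in\mathbb C$, modulo $(c,w,\omega)\sim(c\kappa(\omega),u,\omega)$. Define
$$|[c,w,\omega]|=|c|\,|w|(\omega),\qquad [c,w,\omega]^*=[\bar c,w^*,\theta_w\omega],$$
$$[c',u,\theta_w\omega][c,w,\omega]=[c'c,uw,\omega].$$
Well-definedness amounts to identities between continuous functions on open subsets of $\Omega$. These hold at the points $\iota\lambda$, where $(c,w,\iota\lambda)$ represents the operator $cw|_{L_\lambda}$. They therefore hold everywhere. So $\Sigma$ is a Fell line bundle over $G$, with transition functions $\kappa$.

Let $\hat w$ be the section $[w,\omega]\mapsto[1,w,\omega]$ on the bisection $[w,\Omega_w]$, extended by zero. It vanishes at infinity on that bisection, so $\hat w\in C_r^*(G,\Sigma)$. We have
$$\widehat{uw}=\hat u\hat w,\qquad \widehat{w^*}=\hat w^*,\qquad \hat w^*\hat w=|w|^2,\qquad \widehat{t(\varphi)}=\varphi\circ p.$$
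By partitions of unity, the finite sums $\sum\hat w_if_i$ with $f_i\in D$ are dense in $C_r^*(G,\Sigma)$.

For $v\in\Lambda^0$ put $H_v=\bigoplus_{s(\lambda)=v}L_\lambda$. This subspace reduces $\mathcal T$.

**Lemma 2.** *Let $\omega\in\Omega$ and $v=p(\omega)$. The formula*
$$S_\omega\,t(x)1_v=\pi_\omega(\widehat{t(x)})\delta_\omega\qquad(x\text{ elementary})$$
*defines an isometry on $H_v$ with $S_\omega t(x)=\pi_\omega(\widehat{t(x)})S_\omega$. If $\omega=\iota v$, then $S_\omega$ is unitary and $\omega$ is a Hausdorff unit of $G$.*

*Proof.* We have $|t(x)|=t(\varphi_x)$, where $\varphi_x(s(\mu))=|x(\mu)|$ for $\mu$ in the supporting slice. So both vectors in the formula have norm $\varphi_x(v)$.

Suppose $t(x)1_v=x(\lambda)$ and $t(y)1_v=y(\mu)$ are nonzero.

* If $\lambda=\mu$, then $t(y)t(\varphi)=t(x)t(\psi)$ for some $\varphi,\psi\in C_c(\Lambda^0)$ with $\varphi(v)=1$. The two vectors and their proposed images are then proportional with the same factor $\psi(v)$.
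* If $\lambda\ne\mu$, Lemma 1(b) gives an open neighbourhood $O\subset\Lambda^0$ of $v$ such that $h_{t(x)}$ and $h_{t(y)}$ are defined and differ everywhere on $r^{-1}(O)$. The bisections $[t(x),p^{-1}O]$ and $[t(y),p^{-1}O]$ are then disjoint, so the proposed images are orthogonal.

Thus $S_\omega$ is a well-defined isometry. It intertwines because $t(x)t(y)=t(z)$ with $z$ elementary.

Now let $\omega=\iota v$, and consider an arrow $[w,\iota v]$. Choose $\varphi\in C_c(\Lambda^0\cap\operatorname{dom}w)$ with $\varphi(v)=1$. By Lemma 1(c), $wt(\varphi)=t(y)$, so $[w,\iota v]=[t(y),\iota v]$. Hence $S_\omega$ is onto. The disjoint bisections above separate distinct arrows with source $\iota v$. ∎

**Proof of Theorem A(a).** Put $\pi=\bigoplus_vS_{\iota v}^*\pi_{\iota v}(\cdot)S_{\iota v}$. By Lemma 2, $\pi(\hat w)=w$. Also $\pi(f)=f$ for $f\in D$, because the arrow corresponding to $L_\lambda$ has range $\iota\lambda$. So $\pi$ maps $C_r^*(G,\Sigma)$ onto $\mathcal T$.

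The orbit of $\iota v$ consists of the points $\iota\lambda$ with $s(\lambda)=v$. Thus $\iota(\Lambda)$ is a dense set of Hausdorff units, and $\ker\pi=\bigcap_\lambda\ker\pi_{\iota\lambda}$. Apply (E2). ∎

## 4. The boundary and the C\*-envelope

Define $\partial\Omega$ to be the set of $\omega\in\Omega$ such that, for every neighbourhood $N$ of $\omega$, the set $N^\flat$ contains a nonempty open right ideal.

This set is closed. It is invariant because $h_w$ maps open right ideals contained in its domain to open right ideals.

**Lemma 3.** $p(\partial\Omega)=\Lambda^0$.

*Proof.* Fix $v\in\Lambda^0$. Choose a maximal filter $\mathfrak u$ of nonempty open right ideals containing $r^{-1}(O)$ for every open neighbourhood $O$ of $v$ in $\Lambda^0$. By maximality, an open right ideal outside $\mathfrak u$ is disjoint from some member of $\mathfrak u$. Hence, if a finite union of open right ideals lies in $\mathfrak u$, then one of them does.

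For $a\in\mathcal T$, let $e_a(\lambda)$ be the diagonal matrix entry of $a$ at $\lambda$. We claim that $e_a$ converges along $\mathfrak u$. It suffices to treat a monomial $w$. The function $e_w$ is bounded and vanishes off $\operatorname{Fix}w$. On $\operatorname{Fix}w$ it is continuous and satisfies $e_w(\lambda\nu)=e_w(\lambda)$.

If $\operatorname{Fix}w\notin\mathfrak u$, the limit is $0$. Otherwise, cover the range of $e_w$ by finitely many open discs of diameter less than $\varepsilon$. Their preimages in $\operatorname{Fix}w$ are open right ideals, so one of them lies in $\mathfrak u$. This proves the claim.

Thus $f\mapsto\lim_{\mathfrak u}f$ is a character $\omega$ of $D$ sending $t(\varphi)$ to $\varphi(v)$. For every neighbourhood $N$ of $\omega$, the set $N^\flat$ contains a member of $\mathfrak u$. So $\omega\in\partial\Omega$. ∎

For elementary $x$, put $N_x=\Omega_{t(x)^*}$. The next lemma moves a \*-polynomial into $\mathcal A$ by right multiplication. A related device appears in [Se].

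**Lemma 4.** *Let $N\subset\Omega$ be an open set meeting $\partial\Omega$, and let $w_1,\dots,w_m$ be monomials. There is an elementary $x$ with $\|x\|_\infty=1$ such that:*

*(a) $N_x\subset N$, and $|t(x)^*|$ takes the value $1$ at some point of $\partial\Omega$;*

*(b) $w_it(x)\in\mathcal A$ for all $i$;*

*(c) each function $\omega\mapsto\hat w_i(\omega)$ is continuous on $N_x$.*

*Proof.* Choose a nonempty open right ideal $R$ with $\overline{\iota R}\subset N$. By finitely many intersections, arrange that each of the sets $\operatorname{dom}w_i$ and $\operatorname{Fix}w_i$ either contains $R$ or is disjoint from $R$. Take $x$ of norm one, elementary on a slice contained in $R$. Then $N_x^\flat\subset R$.

(a) By density, $N_x\subset\overline{\iota R}\subset N$. Choose $\mu$ with $|x(\mu)|=1$. By Lemma 3 there is $\omega\in\partial\Omega$ with $p(\omega)=s(\mu)$. The required point is $\theta_{t(x)}\omega$.

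(b) If $R\subset\operatorname{dom}w_i$, use Lemma 1(c). Otherwise $w_it(x)=0$.

(c) If $R\cap\operatorname{Fix}w_i=\emptyset$, no germ of $w_i$ over $N_x$ is a unit, so the function vanishes on $N_x$. If $R\subset\operatorname{Fix}w_i$, every germ of $w_i$ over $N_x\cap\Omega_{w_i}$ is a unit. The function is then continuous on that open set and has modulus $|w_i|$ throughout $N_x$. So it is continuous on $N_x$. ∎

The proof of (a) shows that $N_x$ meets every invariant set that $p$ maps onto $\Lambda^0$. Consequently:

$$\partial\Omega\text{ is the smallest closed invariant set that }p\text{ maps onto }\Lambda^0.\tag{1}$$

**Proof of Theorem A(b).** Put $B=C^*_{\rm ess}(G_\partial,\Sigma)$. Let $Y$ be the set of Hausdorff units of $G_\partial$. It is dense in $\partial\Omega$.

*Step 1: restriction induces a surjection $q:\mathcal T\to B$.* We show that
$$|a(\omega)|\le\|\pi(a)\|\qquad(a\in C_r^*(G,\Sigma),\ \omega\in Y).\tag{2}$$
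We may assume $a=\sum\hat w_if_i$. Given $\varepsilon>0$, (E1) for $G_\partial$ gives an open $N\ni\omega$ such that $|a(\omega')-a(\omega)|<\varepsilon$ for $\omega'\in N\cap\partial\Omega$. Take $x$ from Lemma 4.

The function $a(\cdot)$ is continuous on $N_x$. It is bounded by $\|\pi(a)\|$ on the dense subset $N_x\cap\iota\Lambda$, hence on all of $N_x$. Since $N_x$ meets $N\cap\partial\Omega$, we get $|a(\omega)|\le\|\pi(a)\|+\varepsilon$. This proves (2).

By (2), the ideal $\ker\pi$ lies in $\ker\pi_\omega$ for all $\omega\in Y$. So the restriction map $C_r^*(G,\Sigma)\to B$, which is onto, factors through $\mathcal T$.

*Step 2: $q$ is completely isometric on $\mathcal A$.* (Compare [BBD, Theorem 4.3].) Let $a\in M_n(t(C_c(\Lambda,L)))$. By Lemma 2, $\|a|_{H_v^n}\|\le\|q(a)\|$ for all $v\in p(Y)$. By Lemma 3, $p(Y)$ is dense in $\Lambda^0$.

For $y\in C_c(\Lambda,L)$, the function
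$$v\mapsto\|t(y)1_v\|^2=\sum_{s(\lambda)=v}|y(\lambda)|^2$$
is continuous. So for $\xi_v=(t(y_j)1_v)_{j=1}^n$, both sides of $\|a\xi_v\|\le\|q(a)\|\|\xi_v\|$ are continuous in $v$. The inequality therefore holds for all $v$. Such vectors are dense in $H_v^n$, so $\|a\|\le\|q(a)\|$.

*Step 3: injectivity.* Let $\rho$ be a \*-homomorphism on $B$ with $\|\rho q(a)\|\ge c\|a\|$ for all $a\in\mathcal A$, where $0<c\le1$. Suppose $\ker\rho\ne0$. Then there are $\omega\in Y$ and $b\in\ker\rho$ with $b(\omega)=1$.

Choose a finite sum of monomials $a=\sum w_i$ with $\|q(a)-b\|<c/4$, and put $\hat a=\sum\hat w_i$. By (E1) there is an open $N\ni\omega$ with $|\hat a(\cdot)|>1/2$ on $N\cap\partial\Omega$. Take $x$ from Lemma 4. By part (a) of that lemma and density of $Y$, some $\omega'\in Y\cap N$ satisfies $|t(x)^*|^2(\omega')>1/2$. Therefore
$$\|at(x)\|\ge\big|q\big(at(x)t(x)^*\big)(\omega')\big|=|\hat a(\omega')|\,|t(x)^*|^2(\omega')>\tfrac14 .$$
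But $at(x)\in\mathcal A$, so
$$c\|at(x)\|\le\|\rho q(at(x))\|=\|\rho(q(a)-b)\,\rho q(t(x))\|<c/4 .$$
This is a contradiction, so $\rho$ is injective.

By Steps 1 and 2, $B$ is a C\*-cover of $\mathcal A$. By Step 3, its canonical surjection onto $C^*_{\rm env}(\mathcal A)$ is injective. ∎

## 5. Compact alignment and higher-rank graphs

**Lemma 5.** *Let $\Lambda$ be compactly aligned. For every monomial $w$ and $\delta>0$ there is a compact $C\subset\operatorname{dom}w$ with $\{\lambda:|w|(\lambda)\ge\delta\}\subset C\Lambda$.*

*Proof.* For $t(x)^*$ take $C=\{|x|\ge\delta\}$. For $t(x)$ take the image of this set under $s$.

We proceed by induction on length. Let $w\neq0$, and let $x\ne0$ be elementary on $U$. Let $C$ work for $w$ and $\delta/\|x\|_\infty$, and put $K=\{|x|\ge\delta/\|w\|\}$. For $wt(x)^*$ use the compact set $KC$. For $wt(x)$, write $K\Lambda\cap C\Lambda=C'\Lambda$ with $C'$ compact, and use $\tau_U^{-1}(C')$. ∎

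For a slice $U$ and $\varphi\in C_c(U)$, put $\tilde\varphi(\mu\nu)=\varphi(\mu)$ for $\mu\in U$, and $\tilde\varphi=0$ off $U\Lambda$. Then $t(x)t(x)^*=\widetilde{|x|^2}$. By local triviality of $L$ and a partition of unity, every $\tilde\varphi$ lies in $D_0$.

**Lemma 6.** *If $\Lambda$ is compactly aligned, then $D$ is generated by the functions $\tilde\varphi$.*

*Proof.* Let $D_1\subset D_0$ be the C\*-algebra they generate, and fix a monomial $w$. Call a slice *adapted* if it lies in $\operatorname{Fix}w$ or in $\operatorname{dom}w\setminus\operatorname{Fix}w$. Adapted slices cover $\operatorname{dom}w$. Let $J$ be the ideal of $D_1$ generated by the $\tilde\varphi$ with $\varphi$ supported in an adapted slice.

By Lemma 5, for each $\delta>0$ there are finitely many such $\varphi_j\ge0$ with
$$\sum_j\tilde\varphi_j\ge1\quad\text{on }\{\lambda:|w|(\lambda)\ge\delta\}.\tag{3}$$
Then $g=\min(1,\sum_j\tilde\varphi_j)$ lies in $J$, and $\|w-wg\|=\||w|-|w|g\|\le\delta$.

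For adapted $\varphi$ we have $|w|\tilde\varphi=\widetilde{|w|\varphi}$. Hence $|w|J\subset D_1$, and so $|w|\in D_1$. Thus $D_1=D_0$, which satisfies (i) and (ii).

Suppose $f\in D_1$ and $wf$ is diagonal. For adapted $\varphi$, the operator $wf\tilde\varphi$ equals $f\,\widetilde{e_w\varphi}$ if the slice lies in $\operatorname{Fix}w$, and equals $0$ otherwise. Hence $wfJ\subset D_1$, and so $wf\in D_1$. This is (iii), so $D=D_1$. ∎

**Proof of Theorem A(c).** By Lemma 6, $\Omega$, $\iota$ and $\partial\Omega$ do not depend on $L$.

Let $\omega\in\Omega_w$. Use (3) with $\delta<|w|(\omega)$ and with slices over which $L$ is trivial. By density, $\tilde\varphi_j(\omega)>0$ for some $j$. So $\omega\in N_x$ for some $x$ elementary on an adapted slice.

By Lemma 1(b), either all germs of $w$ over $N_x$ are units or none is. Hence the unit space is closed in $G$, and $G$ is Hausdorff.

By Lemma 1(c), $[w,\omega]=[wt(x)t(x)^*,\omega]=[t(y)t(x)^*,\omega]$ for an elementary $y$. So $G$ consists of the germs of the maps $\tau_{U'}\tau_U^{-1}$, for slices $U,U'$ that may be taken arbitrarily small. This description does not involve $L$. ∎

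**Proof of Corollary B.** (a) The Fock module of $\mathcal E$ is the completion of $C_c(\Lambda,L)$, and its localisation at $v$ is $H_v$. So $\mathcal A$ is the tensor algebra of $\mathcal E$. By [Se, Theorem 5.1], its C\*-envelope is the reduced covariance algebra. Apply Theorem A(b).

(b) We use the following facts from [Ye, §§3–4].

* The space $X_\Lambda$ of all finite and infinite paths is locally compact Hausdorff. It has basic open sets $Z(U)\setminus Z(K)$, with $U\subset\Lambda$ open and $K\subset\Lambda$ compact. Here $Z(S)$ is the set of paths with an initial segment in $S$, and $Z(K)$ is compact.
* The path groupoid consists of the triples $(\mu z,d(\mu)-d(\lambda),\lambda z)$. It is étale, and letting $\mu,\lambda$ range over slices of fixed degrees gives open bisections.
* A compact set $F$ is *exhaustive* if every element of $r(F)\Lambda$ has a common extension with an element of $F$. A path $z$ is a *boundary path* if, whenever $z=\lambda z'$, we have $z'\in Z(F)$ for every compact exhaustive $F$ such that $r(F)$ is a neighbourhood of $s(\lambda)$. The set $\partial\Lambda$ of boundary paths is closed and invariant, and contains a path with any prescribed range.

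*The unit space.* Finite paths are dense in $X_\Lambda$. For $\varphi$ supported in a slice in $\Lambda^m$, the function $\tilde\varphi$ extends to $X_\Lambda$ as $\varphi(z(0,m))$ when $d(z)\ge m$, and $0$ otherwise. These extensions lie in $C_c(X_\Lambda)$, separate points, and have no common zero. By Lemma 6 and Stone–Weierstrass, $\Omega=X_\Lambda$.

*The groupoid.* Send the germ of $\tau_{U'}\tau_U^{-1}$ at $\lambda z$ to $(\mu z,d(\mu)-d(\lambda),\lambda z)$, where $\lambda\in U$, $\mu\in U'$ and $s(\mu)=s(\lambda)$. Equal germs give equal triples.

Conversely, suppose two such maps $h,h'$ give the same triple at a path. Take a finite initial segment $\nu$ of that path lying in both domains. Then $h\nu$ and $h'\nu$ are initial segments of one path and have the same degree, so they coincide. By Lemma 1(b), $h=h'$ on $O\Lambda=Z(O)^\flat$ for some open $O\ni\nu$. So the germs coincide.

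The resulting bijection is a homomorphism and identifies open bisections homeomorphically. Hence $G$ is the path groupoid.

*The boundary.* By (1), $\partial\Omega\subset\partial\Lambda$. Conversely, let $z\in\partial\Lambda$ lie in $Z(U)\setminus Z(K)$, and write $z=\lambda z'$ with $\lambda\in U$. Shrink $U$ to a slice in $\Lambda^{d(\lambda)}$, and choose a compact neighbourhood $C\subset U$ of $\lambda$. Write $C\Lambda\cap K\Lambda=C'\Lambda$ with $C'$ compact, and put $K'=\tau_U^{-1}(C')$. Then $z'\notin Z(K')$. Consider the right ideal
$$R=\{\nu:\ r(\nu)\in\operatorname{int}s(C),\ \ \nu\Lambda\cap K'\Lambda=\emptyset\}.$$

It is open. Indeed, let $F\subset\Lambda^n$ be compact and write $F\Lambda\cap K'\Lambda=C''\Lambda$ with $C''$ compact. The elements of $F$ having a common extension with an element of $K'$ form the compact set $\{\mu(0,n):\mu\in C''\}$.

It is nonempty. Otherwise, for a compact neighbourhood $O\subset\operatorname{int}s(C)$ of $s(\lambda)$, the set $K'\cap r^{-1}(O)$ would be compact and exhaustive with range $O$. This contradicts $z\in\partial\Lambda$.

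So $\tau_U(R)$ is a nonempty open right ideal inside $U\Lambda\setminus K\Lambda$. Hence $z\in\partial\Omega$.

*The algebra.* The boundary-path groupoid is amenable [RSWY], and so is $\mathbb Z^k$. Hence the full and reduced algebras agree on both sides of (a). The description of $\Sigma$ follows from Lemma 2, which identifies $[1,t(x),z]$ with $x(\lambda)$. ∎

To recover [KL], take $\Lambda=E^*$ and $L_{e_1\cdots e_n}=L_{e_1}\otimes\dots\otimes L_{e_n}$. This category is always compactly aligned, and $C^*_{\rm env}(\mathcal A)=\mathcal O(E,L)$ by [KK].

**Example 7 (essential algebras are needed).** Let $S_3$ act on the first coordinate of $I=\{1,2,3\}\times\mathbb N$. Take vertices $o,v,v'$ and $u_g$ for $g\in S_3$. For $i\in I$ and $g\in S_3$, take edges
$$\lambda_i:o\to v,\qquad\lambda_i':o\to v',\qquad\beta_g:v\to u_g,\qquad\alpha_g:v'\to u_g,$$
with relations $\beta_g\lambda_i=\alpha_g\lambda'_{gi}$. Give $\lambda_i,\alpha_g$ degree $(1,0)$ and $\lambda_i',\beta_g$ degree $(0,1)$. This is a discrete 2-graph. Take the trivial twist, and write $t_\mu$ for the generating partial isometries.

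The word $w_g=t_{\alpha_g}^*t_{\beta_g}$ sends the basis vector at $\lambda_i$ to the one at $\lambda'_{gi}$, and kills all other basis vectors. Every $i$ is fixed by a transposition, so $\sum_g\operatorname{sgn}(g)w_g=0$ in $\mathcal T$.

Every monomial is a linear combination of words with disjoint domains. So $D_0$ is generated by the indicator functions of domains of words, and it satisfies (iii). Thus $D=D_0$.

Each generator or its adjoint either maps a family $\{\lambda_i\}_i$, $\{\lambda'_i\}_i$ or $\{\beta_g\lambda_i\}_i$ bijectively onto another such family, or is defined on at most one of its members. So the domain of a word contains all the $\lambda_i$ or at most one of them. Hence $\iota\lambda_i$ converges to a point $\omega$ as $i$ leaves finite sets.

Each $\{\lambda_i\}$ is an open right ideal, so $\omega\in\partial\Omega$. The six germs $[w_g,\omega]$ are distinct, because every $g\ne1$ moves infinitely many $i$. Therefore $\sum_g\operatorname{sgn}(g)\hat w_g$ is nonzero in $C_r^*(G)$ and in $C_r^*(G_\partial)$, while its images in $\mathcal T$ and $C^*_{\rm env}(\mathcal A)$ vanish.

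## 6. Vector bundles: proof of Theorem C

A groupoid model partitions the spectrum of a homogeneous algebra according to orbits. We build a space on which any such partition must consist of singletons along a 4-sphere.

### A rigid space

Write $S^{(j)}$ for the $j$-th derived set of a space $S$. Let $(m_k)_{k\ge1}$ be a dense sequence in $S^4$. In the interval $(\frac1{k+1},\frac1k)$ choose a Cantor set $Q_k$ and a countable compact set $T_k$ such that
$$Q_k\cap T_k=T_k^{(k)}=\{c_k\}$$
for some point $c_k$. Put
$$X=(S^4\times\{0\})\cup\bigcup_{k\ge1}\{m_k\}\times(Q_k\cup T_k)\ \subset\ S^4\times[0,1].$$
Identify $S^4$ with $S^4\times\{0\}$. The space $X$ is compact and retracts onto $S^4$. It has dimension 4 by the countable sum theorem. The points $x_k=(m_k,c_k)$ accumulate at every point of $S^4$.

**Lemma 8.** *Consider an equivalence relation on $X$ for which the saturation of every open set is open, and every class is finite or has no isolated points. Then the class of each point of $S^4$ is a singleton.*

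*Proof.* Saturated sets are closed under complements and intersections. They are also closed under taking closures, by the openness hypothesis.

If $F$ is closed and saturated, then so is $F^{(1)}$. To see this, suppose $U\cap F=\{x\}$ with $U$ open. The class of $x$ is the intersection of $F$ with the saturation of $U$, so it is open in $F$. It has the isolated point $x$, so it is finite. Hence all its points are isolated in $F$.

It follows that the sets
$$F_j=\overline{X^{(j)}\setminus X^{(j+1)}}\ \cap\ \bigcap_{i\geq0}X^{(i)}\qquad(j\ge0)$$
are saturated. The two sets being intersected are
$$S^4\cup\bigcup_{k>j}\{m_k\}\times T_k^{(j)}\qquad\text{and}\qquad S^4\cup\bigcup_k\{m_k\}\times Q_k .$$
So $F_j=S^4\cup\{x_k:k>j\}$. Therefore $\{x_k\}=F_{k-1}\setminus F_k$ is saturated.

Suppose $x\in S^4$ is equivalent to some $x'\neq x$. Choose disjoint open sets $U\ni x$ and $U'\ni x'$. The intersection of $U$ with the saturation of $U'$ is a neighbourhood of $x$, so it contains some $x_k$. Then $x_k$ is equivalent to a point of $U'$, a contradiction. ∎

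### Proof of (a)

Let $W$ be any Hermitian bundle of rank $n$ over $X$ with $c_2(W|_{S^4})\ne0$. Such bundles exist for all $n\ge2$: pull back the sum of the quaternionic Hopf bundle and a trivial bundle. Put $A=\Gamma(X,\operatorname{End}W)$, with irreducible representations $\operatorname{ev}_x$ for $x\in X$.

Suppose $A$ is the full or reduced algebra of a twisted Hausdorff groupoid $(G,\Sigma)$ with a Haar system (continuous and of full support, as usual). Such an algebra is unital only if $G$ is étale with compact unit space $Y$ [BGP2, Appendix]. After rescaling sections, we may use counting measures. So $A$ contains $C_c(G,\Sigma)$ densely, contains $C(Y)$ unitally, and carries the regular representations $\pi_y$.

*Step 1: orbits are finite.* Suppose an orbit contains distinct points $y_0,\dots,y_n$. Choose disjoint neighbourhoods $U_i$ of them. For $1\le i\le n$, choose $f_i$ supported in a bisection from $U_{i-1}$ to $U_i$, and nonzero at an arrow from $y_{i-1}$ to $y_i$. Then $f=\sum f_i$ satisfies $f^{n+1}=0$ and $f^n\neq0$. This is impossible for a field of $n\times n$ matrices.

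*Step 2: the quotient belonging to an orbit.* Let $O$ be an orbit. The reduction $G_O$ is closed and discrete. Restriction maps $C_c(G,\Sigma)$ onto
$$C_c(G_O,\Sigma)\cong M_{|O|}(\mathbb C[K,\sigma]),$$
where $K$ is the isotropy group at some $y\in O$ and $\sigma$ is a 2-cocycle. Correspondingly,
$$A_O:=\pi_y(A)\cong M_{|O|}(C_r^*(K,\sigma)).$$
Let $X_O\subset X$ be the spectrum of this quotient.

The algebra $C_r^*(K,\sigma)$ has a finite-dimensional representation $\rho$. By Fell absorption, $\rho\otimes\bar\rho$ is weakly contained in the regular representation of $K$. It contains the trivial representation, so $K$ is amenable. Consequently every representation of $C_c(G_O,\Sigma)$ extends to $A_O$.

*Step 3: the sets $X_O$ partition $X$.* They are disjoint, because over $X_O$ the algebra $C(Y)$ acts through $C(O)$.

Let $x\in X$, and let $P_y$, for $y\in Y$, be the spectral projections of $\operatorname{ev}_x|_{C(Y)}$. For $f$ supported in a bisection,
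$$\|\operatorname{ev}_x(f)P_y\|^2=(f^*f)(y)\|P_y\|.\tag{4}$$
If the bisection contains an arrow $\gamma$ with source $y$, then $\operatorname{ev}_x(f)$ maps the range of $P_y$ into the range of $P_{r(\gamma)}$. By irreducibility, $\sum_{y\in O}P_y=1$ for one orbit $O$.

A section vanishing on $G_O$ is a finite sum of bisection-supported sections vanishing on $G_O$. By (4), $\operatorname{ev}_x$ kills it. So $x\in X_O$ by Step 2.

*Step 4: saturations of open sets are open.* Let $U\subset X$ be open, with corresponding ideal $I\subset A$. For $y\in O$, the set $X_O$ meets $U$ exactly when $\pi_y(I)\neq0$. This holds exactly when $a(y)\ne0$ for some $a\in I$.

Since $G$ is Hausdorff, the functions $y\mapsto a(y)$ are continuous. So these points $y$ form an open invariant set $Y_U$. The saturation of $U$ is
$$\{x:\operatorname{ev}_x(g)\ne0\text{ for some }g\in C_0(Y_U)\},$$
which is open.

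*Step 5: each $X_O$ is finite or has no isolated points.* An isolated point gives a nonzero central projection $z\in C_r^*(K,\sigma)$ with $zC_r^*(K,\sigma)$ finite-dimensional. Then $z$ has finite rank on $\ell^2(K)$. All its diagonal entries equal its canonical trace, which is positive. Hence $K$ is finite, and so is $X_O$.

*Step 6: the contradiction.* By Lemma 8, each $x\in S^4$ has an orbit $O(x)$ with $X_{O(x)}=\{x\}$. So $\operatorname{ev}_x$ induces an isomorphism
$$C_c(G_{O(x)},\Sigma)\cong\operatorname{End}W_x .$$
Thus $G_{O(x)}$ has exactly $n^2$ arrows. They decompose $\operatorname{End}W_x$ as a direct sum of $n^2$ lines.

This unordered decomposition is continuous in $x\in S^4$. To see this, fix $x_0$. Choose disjoint open bisections $B_1,\dots,B_{n^2}$ around the arrows of $G_{O(x_0)}$, and sections $f_i\in C_c(B_i,\Sigma)$ that are nonzero at those arrows. The elements $\operatorname{ev}_x(f_i)$ form a basis at $x_0$, hence for all nearby $x\in S^4$.

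For such $x$, each $B_i$ meets $G_{O(x)}$, since $\operatorname{ev}_x(f_i)\ne0$. By counting, each $B_i$ contains exactly one arrow of $G_{O(x)}$. So the $n^2$ lines are locally spanned by the continuous sections $x\mapsto\operatorname{ev}_x(f_i)$.

The lines therefore form an $n^2$-sheeted covering of $S^4$, which is trivial. Hence $\operatorname{End}W|_{S^4}$ is a sum of line bundles. These are trivial because $H^2(S^4;\mathbb Z)=0$. But
$$c_2(\operatorname{End}W|_{S^4})=2n\,c_2(W|_{S^4})\neq0$$
in $H^4(S^4;\mathbb Z)\cong\mathbb Z$. This contradiction proves (a). ∎

### Proof of (b)

The case $m=1$ is the Kumjian–Li theorem.

Suppose $\dim E^1\le3$. Then $V$ is pulled back from a simplicial complex of dimension at most 3. Over such a complex, every complex bundle of rank at least 2 has a nowhere vanishing section, because the unit sphere of its fibre is 2-connected. So $V=L_1\oplus\dots\oplus L_m$ for line bundles $L_i$.

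The correspondence of $(E,V)$ is then that of the graph with edge space $E^1\times\{1,\dots,m\}$, twisted by $L_i$ on the $i$-th copy. The case $m=1$ applies.

Finally, let $m\ge2$ and $d\ge4$. Take
$$E^0=X\times\{0,1\},\qquad E^1=X,\qquad s(x)=(x,0),\qquad r(x)=(x,1).$$
Let $V$ have rank $m$ and $c_2(V|_{S^4})\ne0$. Represent the correspondence $\Gamma(X,V)$ in $\Gamma(X,\operatorname{End}(V\oplus\mathbb C))$ by
$$f\mapsto\begin{pmatrix}f(\cdot,1)1_V&0\\0&f(\cdot,0)\end{pmatrix},\qquad \xi\mapsto\begin{pmatrix}0&\xi\\0&0\end{pmatrix}.$$
This representation is injective, and it is covariant on Katsura's ideal $C(X\times\{1\})$. It generates the whole algebra. Conjugation by $z1_V\oplus1$, for $z\in\mathbb T$, gives a gauge action. By the gauge-invariant uniqueness theorem [Ka, Theorem 6.4],
$$\mathcal O(E,V)\cong\Gamma(X,\operatorname{End}(V\oplus\mathbb C)).$$
The proof of (a) applies to $W=V\oplus\mathbb C$, so this algebra has no twisted Hausdorff groupoid model. ∎

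## References

[AB] B. Armstrong, N. Brownlowe, Product-system models for twisted C\*-algebras of topological higher-rank graphs, arXiv:1706.09358.

[BBD] K. A. Brix, C. Bruce, A. Dor-On, Normal coactions extend to the C\*-envelope, arXiv:2309.04817.

[BGP1] A. Buss, L. F. Garcia, T. Pacheco, B(H) is not a twisted groupoid C\*-algebra, arXiv:2603.21946.

[BGP2] A. Buss, L. F. Garcia, T. Pacheco, Von Neumann algebras as reduced twisted groupoid C\*-algebras, arXiv:2609.10835.

[CLSV] T. M. Carlsen, N. S. Larsen, A. Sims, S. Vittadello, Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems, arXiv:0906.4825.

[EP] R. Exel, D. R. Pitts, Characterizing groupoid C\*-algebras of non-Hausdorff étale groupoids, Lecture Notes in Math. 2306, Springer, 2022.

[Ka] T. Katsura, On C\*-algebras associated with C\*-correspondences, J. Funct. Anal. 217 (2004).

[Ke] A. Kettner, Twisted topological correspondences and Cartan subalgebras, arXiv:2510.06964.

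[KK] E. Katsoulis, D. Kribs, Tensor algebras of C\*-correspondences and their C\*-envelopes, J. Funct. Anal. 234 (2006).

[KL] A. Kumjian, H. Li, Twisted topological graph algebras are twisted groupoid C\*-algebras, arXiv:1507.04449.

[KMe] B. K. Kwaśniewski, R. Meyer, Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness, Doc. Math. 26 (2021).

[KMu] B. K. Kwaśniewski, A. Mundey, Twisted operator algebras of self-similar groupoid actions on arbitrary graphs, arXiv:2511.07906.

[KPS] A. Kumjian, D. Pask, A. Sims, On twisted higher-rank graph C\*-algebras, arXiv:1112.6233.

[Ku] A. Kumjian, On C\*-diagonals, Canad. J. Math. 38 (1986).

[LR] X. Li, J. Renault, Cartan subalgebras in C\*-algebras. Existence and uniqueness, Trans. Amer. Math. Soc. 372 (2019).

[Me] R. Meyer, Groupoid models for diagrams of groupoid correspondences, arXiv:2203.12068.

[Re] J. Renault, Cartan subalgebras in C\*-algebras, Irish Math. Soc. Bull. 61 (2008).

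[RSWY] J. Renault, A. Sims, D. P. Williams, T. Yeend, Uniqueness theorems for topological higher-rank graph C\*-algebras, Proc. Amer. Math. Soc. 146 (2018).

[RW] J. Renault, D. P. Williams, Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs, Trans. Amer. Math. Soc. 369 (2017).

[Se] C. F. Sehnem, C\*-envelopes of tensor algebras of product systems, arXiv:2110.08734.

[Sp] J. Spielberg, Groupoids and C\*-algebras for left cancellative small categories, Indiana Univ. Math. J. 69 (2020).

[Ye] T. Yeend, Groupoid models for the C\*-algebras of topological higher-rank graphs, arXiv:math/0603067.
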